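\documentclass[twocolumn,aps]{revtex4-1}
\usepackage{amsmath}
\newcommand{\op}{\boldsymbol}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cC}{{\mathcal C}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Einstein's Recoiling Slit at Finite Temperature: Duality, Recoil Energy and Uncertainty}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Einstein's recoiling slit in thermal equilibrium, and show that the
Englert-Greenberger-Yasin relation can be replaced by the strictly stronger relation
$\cD^2\le(1-\cV^2)\tanh^2\xi$, where $2\xi\tanh\xi=E_R/[(1-\cV^2)k_BT]$ and $E_R$ is the
recoil energy. It holds whatever potential or environment supports the slit. It follows
from a finer relation, valid for any thermal which-way detector, in which an energy transfer
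$\varepsilon$ is weighted by $\tanh^2(\varepsilon/2k_BT)$. We construct detectors that attain
the finer relation for every prescribed finite spectrum of energy transfers. This yields the
exact trade-off between distinguishability, visibility and energy transfer. We also show that
the new duality relation is equivalent to a thermal sum uncertainty relation, and extend it
to unequal slits and to many slits.
\end{abstract}

\maketitle

\section{Introduction}

A particle that crosses a double slit can build up fringes, or it can leave a record of its
path. Bohr's principle of complementarity states that it cannot do both fully \cite{bohr}.
The best known quantitative form of the principle is the Englert-Greenberger-Yasin (EGY)
relation \cite{greenberger,jaeger,englert},
\begin{equation}
\cD^2+\cV^2\le1,
\label{egy}
\end{equation}
where $\cD$ is the distinguishability of the paths and $\cV$ is the fringe visibility.

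Qureshi and Vathsan \cite{qv} obtained (\ref{egy}) for Einstein's recoiling slit in two ways:
from the entanglement of the particle with a slit in a pure state, and from a sum uncertainty
relation. Duality relations were later shown to be equivalent to entropic uncertainty
relations \cite{coles}, and the tight relation for any number of paths was found \cite{bagan}.
A recent review is Ref.~\cite{review}.

These relations are tight because a detector in a pure state saturates them. A real slit,
however, is held by a mount at some temperature. Thermal motion blurs the fringes, and it
also hides the recoil from anyone who tries to read it. Relation (\ref{egy}) is silent about
how much path information is lost in this way. Here we show that a definite amount must be
lost, however the slit is built, and we find the best bound that holds for all thermal
detectors.

\section{Thermal Recoiling Slit}

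In Einstein's arrangement \cite{recoil}, the particle first crosses a single slit of mass $M$,
which can move sideways. It then reaches a double slit of separation $d$ at a distance $L$.
The two routes give the movable slit momenta that differ by $q=hd/\lambda L$, where $\lambda$
is the wavelength. If $\op X$ and $\op p$ are the position and momentum of the movable slit,
the two kicks are
\begin{equation}
U_1=e^{-iq\op X/2\hbar},\qquad U_2=e^{iq\op X/2\hbar}.
\label{kicks}
\end{equation}
We call $E_R=q^2/2M$ the recoil energy. It belongs to the relative kick $q$; the mean energy
that a particle deposits is $E_R/4$.

We take the Hamiltonian to be
\begin{equation}
H=\frac{\op p^2}{2M}+\Phi ,
\label{ham}
\end{equation}
where $\Phi$ is bounded below, commutes with $\op X$, and is otherwise arbitrary. It may
contain an anharmonic trap, internal degrees of freedom, and a mount or bath coupled at any
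strength. All of these count as part of the detector, and all may be measured. The detector
starts in the state $\rho=e^{-\beta H}/Z$, with $\beta=1/k_BT$. We assume that $Z$ and the
mean energy are finite.

Wootters and Zurek analyzed a harmonically bound slit \cite{wootters}. The experiment has
since been realized with a cavity field \cite{bertet} and with a trapped atom \cite{zhang}.
Englert's proof of (\ref{egy}) covers mixed detector states, but gives no positive lower bound
on $1-\cD^2-\cV^2$. The effect of mixedness or temperature has been worked out for particular
detectors, such as a qubit \cite{martinez} and baths of oscillators \cite{lee,artag}. There are
also identities that account for the gap by a further term or by a modified distinguishability
\cite{review}.

Two model-independent results are the closest to ours. Salazar \cite{salazar} bounded how well
an observable can separate two states in terms of their symmetrized relative entropy. That bound
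does not involve the visibility. Wang \cite{wang} sharpened the position-momentum uncertainty
relation for thermal states. We shall recover the first result at $\cV=0$, the second as
$q\to0$, and (\ref{egy}) as $T\to0$.

\section{Theoretical Analysis}

\subsection{Which-path information and energy transfer}

We first consider a general detector, with energies $E_n$, initial state
\begin{equation}
\rho=\sum_n\lambda_n|n\rangle\langle n|,\qquad\lambda_n=e^{-\beta E_n}/Z,
\end{equation}
and arbitrary unitary operators $U_1,U_2$. Every state of full rank has this form for some
Hamiltonian. Let the particle start in an equal superposition of the orthonormal path states
$|\psi_1\rangle,|\psi_2\rangle$. After the interaction the joint state is
\begin{equation}
\Omega=\frac12\sum_{j,k=1}^2|\psi_j\rangle\langle\psi_k|\otimes U_j\rho U_k^\dagger .
\label{joint}
\end{equation}
Writing $U=U_1^\dagger U_2$, the probability density on the screen is
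\begin{equation}
\tfrac12|\psi_1(x)|^2+\tfrac12|\psi_2(x)|^2
+{\rm Re}\left[\psi_1^*(x)\psi_2(x)\Tr\rho U\right].
\end{equation}
The visibility, at a point where the two beams are equally strong, and the distinguishability
are \cite{englert}
\begin{equation}
\cV=|\Tr\rho U|,\qquad \cD=\tfrac12\|\rho_1-\rho_2\|_1 ,
\end{equation}
where $\rho_j=U_j\rho U_j^\dagger$. The best guess of the path succeeds with probability
$(1+\cD)/2$. For pure detector states $|d_j\rangle$, one has
$\cD^2=1-|\langle d_1|d_2\rangle|^2$, the definition used in Ref.~\cite{qv}.

We shall bound a quantity at least as large as $\cD$. For a detector observable $A$, let
$a_j=\Tr\rho_jA$ and $\delta=(a_1-a_2)/2$. Let $s^2$ be the average of the variances of $A$ in
$\rho_1$ and $\rho_2$. The squared correlation coefficient between the path and the measured
value of $A$ is
\begin{equation}
\cR_A^2=\frac{\delta^2}{\delta^2+s^2}.
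\label{corr}
\end{equation}
Let $\cR$ be the supremum of $\cR_A$ over $A$. The observable that equals $1$ on the positive
part of $\rho_1-\rho_2$, and $-1$ elsewhere, has $\delta=\cD$ and $\delta^2+s^2\le1$. Hence
\begin{equation}
\cD\le\cR .
\label{DR}
\end{equation}
A unitary operation applied to the detector on both paths changes none of these quantities.
We may therefore take $\rho_1=\rho$ and $\rho_2=U\rho U^\dagger$.

Now imagine measuring the energy of the detector, applying $U$ or $U^\dagger$ with equal
probability, and measuring the energy again. With $U_{mn}=\langle m|U|n\rangle$, the magnitude
of the energy change takes the values $\varepsilon_{mn}$ with weights $\mu_{mn}$, where
\begin{equation}
\varepsilon_{mn}=|E_m-E_n|,\quad
\mu_{mn}=\tfrac12(\lambda_m+\lambda_n)|U_{mn}|^2 .
\label{spectrum}
\end{equation}
The weights sum to one because $U$ is unitary. We call this distribution of $\varepsilon$ the
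{\em recoil spectrum}, and denote averages over it by an overbar. For the slit it is the dynamic
structure factor at momentum transfer $\pm q$, folded onto positive energies. It is built from
the Nussbaum-Szko{\l}a distributions of $\rho_1$ and $\rho_2$ \cite{ns}.

Three numbers derived from the spectrum will be needed. The first is the weight $f$ of the
elastic line $\varepsilon=0$. The other two are
\begin{eqnarray}
\Theta&=&\overline{\tanh^2(\beta\varepsilon/2)},\label{theta}\\
\Gamma&=&\sum_{\varepsilon_{mn}>0}\mu_{mn}\sech^2(\beta\varepsilon_{mn}/2).
\end{eqnarray}
They satisfy $f+\Theta+\Gamma=1$.

\subsection{Path-distinguishability and fringe visibility}

The visibility depends only on the diagonal elements of $U$. By the Cauchy-Schwarz inequality,
\begin{equation}
\cV^2=\Big|\sum_n\lambda_nU_{nn}\Big|^2\le\sum_n\lambda_n|U_{nn}|^2\le f .
\label{Vf}
\end{equation}

The path information, on the other hand, comes only from inelastic transitions. Let $A$ be
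bounded, and put $N_{mn}=\langle m|AU|n\rangle$. Inserting complete sets of states in
$a_1=\Tr\rho(AU)U^\dagger$ and $a_2=\Tr\rho U^\dagger(AU)$ gives
\begin{equation}
a_1=\sum_{m,n}\lambda_mU_{mn}^*N_{mn},\quad
a_2=\sum_{m,n}\lambda_nU_{mn}^*N_{mn}.
\label{means}
\end{equation}
In the same way,
\begin{eqnarray}
\Tr\rho_1A^2&=&\sum_{m,n}\lambda_m|N_{mn}|^2,\nonumber\\
\Tr\rho_2A^2&=&\sum_{m,n}\lambda_n|N_{mn}|^2 .
\label{squares}
\end{eqnarray}
All these sums converge absolutely. We subtract the two expressions in (\ref{means}) and apply
the Cauchy-Schwarz inequality with the weights $\lambda_m+\lambda_n$:
\begin{equation}
4\delta^2\le\Tr[(\rho_1+\rho_2)A^2]
\sum_{m,n}\frac{(\lambda_m-\lambda_n)^2}{\lambda_m+\lambda_n}|U_{mn}|^2 .
\end{equation}
Since $|\lambda_m-\lambda_n|/(\lambda_m+\lambda_n)=\tanh(\beta\varepsilon_{mn}/2)$, the last sum
equals $2\Theta$. Thus
\begin{equation}
\delta^2\le\tfrac12\Theta\,\Tr[(\rho_1+\rho_2)A^2].
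\label{cs}
\end{equation}
Replacing $A$ by $A-(a_1+a_2)/2$ turns this into $\delta^2\le\Theta(\delta^2+s^2)$. Truncation
extends it to any observable with finite variances. Together with (\ref{DR}), we have
\begin{equation}
\cD^2\le\cR^2\le\Theta .
\label{DTheta}
\end{equation}
Inequality (\ref{DTheta}) is known in other language. It expresses the monotonicity of one of
Petz's quasi-entropies under measurement \cite{petz}, and bounds of this kind are used in
Refs.~\cite{salazar,cheng}.

Adding (\ref{Vf}) and (\ref{DTheta}) gives our first result,
\begin{equation}
\cD^2+\cV^2\le\cR^2+\cV^2\le1-\Gamma .
\label{spectral}
\end{equation}
Each inelastic line of the spectrum removes a positive amount from the right-hand side of the
EGY relation. A line with $\varepsilon\ll k_BT$ removes almost its whole weight.

\subsection{Recoil energy and duality}

The recoil spectrum depends on the details of the detector. We now reduce (\ref{spectral}) to a
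relation that contains a single number,
\begin{eqnarray}
w&=&\frac12\sum_{m,n}(\lambda_m-\lambda_n)\ln\frac{\lambda_m}{\lambda_n}\,|U_{mn}|^2
\nonumber\\
&=&\overline{\beta\varepsilon\tanh(\beta\varepsilon/2)} .
\label{w}
\end{eqnarray}
The first line equals $\frac12[S(\rho_1\|\rho_2)+S(\rho_2\|\rho_1)]$, the symmetrized relative
entropy of the two detector states. When the mean energy is finite, it is also the energy
supplied by $U$ and $U^\dagger$, averaged over the two, in units of $k_BT$:
\begin{equation}
w=\tfrac12\beta\,\Tr\rho\left(U^\dagger HU+UHU^\dagger-2H\right).
\label{work}
\end{equation}
For the slit, $U=e^{iq\op X/\hbar}$ shifts $\op p$ by $q$ and commutes with $\Phi$. So the
bracket in (\ref{work}) equals $q^2/M$, and
\begin{equation}
w=E_R/k_BT
\label{sumrule}
\end{equation}
for every $\Phi$. This is the recoil sum rule familiar from the M\"ossbauer effect \cite{lipkin}.

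To connect $w$ with $\Theta$, put $y=\tanh^2(\beta\varepsilon/2)$. Then $\Theta=\overline y$ and
$w=\overline{\varphi(y)}$, where
\begin{equation}
\varphi(y)=2\sqrt y\,\artanh\sqrt y=2\sum_{k=1}^\infty\frac{y^k}{2k-1}.
\end{equation}
The series shows that $\varphi$ is increasing and convex on $[0,1)$, with $\varphi(0)=0$.
Arguments based on such convexity go back to Falk and Bruch \cite{falk}, and underlie the
uncertainty relations of Refs.~\cite{timpanaro,salazar,wang}. Here the visibility tells us that
part of the spectrum sits at $y=0$, so we apply Jensen's inequality to the inelastic part alone.

If $f=1$, then $w=\Theta=\cD=0$. By (\ref{Vf}), this includes the case $\cV=1$, which we exclude
from now on. If $f<1$, Jensen's inequality gives
\begin{equation}
w\ge(1-f)\,\varphi\Big(\frac{\Theta}{1-f}\Big)
=2\sum_{k=1}^\infty\frac{\Theta^k}{(2k-1)(1-f)^{k-1}} .
\label{jensen}
\end{equation}
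No term of the series increases when $f$ is lowered to $\cV^2$. Hence
\begin{equation}
w\ge(1-\cV^2)\,\varphi\Big(\frac{\Theta}{1-\cV^2}\Big).
\label{jensen2}
\end{equation}
Let $\xi\ge0$ be the unique solution of
\begin{equation}
2\xi\tanh\xi=\frac{w}{1-\cV^2},
\label{xi}
\end{equation}
with $\xi=\infty$ if $w=\infty$. Since $\varphi(\tanh^2\xi)=2\xi\tanh\xi$, inequality
(\ref{jensen2}) says that
\begin{equation}
\Theta\le(1-\cV^2)\tanh^2\xi .
\label{Thetaxi}
\end{equation}
Using (\ref{DTheta}), we arrive at the {\em thermal duality relation}
\begin{equation}
\boxed{\;\cD^2\le\cR^2\le(1-\cV^2)\tanh^2\xi\;}
\label{main}
\end{equation}
For the recoiling slit, $\xi$ is fixed by $\cV$ and $E_R/k_BT$ alone.

The bound on $\cD$ can be written in two other useful forms. One is
\begin{equation}
1-\cD^2-\cV^2\ge(1-\cV^2)\sech^2\xi .
\label{gap}
\end{equation}
So at $T>0$ no slit that disturbs the fringes can saturate the EGY relation. The other is
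\begin{eqnarray}
w&\ge&2\cD\sqrt{1-\cV^2}\,\artanh\frac{\cD}{\sqrt{1-\cV^2}}\nonumber\\
&=&2\cD^2+\frac{2\cD^4}{3(1-\cV^2)}+\frac{2\cD^6}{5(1-\cV^2)^2}+\cdots .
\label{cost}
\end{eqnarray}
The first term is Pinsker's inequality, and the EGY circle is the boundary of convergence of the
series. The series grows with both $\cD$ and $\cV$. Therefore (\ref{cost}) remains true if
imperfect apparatus reduces either of them.

Setting $\cV=0$ in (\ref{xi}) and (\ref{main}) gives the bound of Ref.~\cite{salazar}. The series
shows that ours is strictly stronger whenever $\cV>0$ and $0<w<\infty$. As an example, take
$E_R=k_BT$ and $\cV^2=1/2$. The EGY relation allows $\cD$ up to $0.71$, the bound of
Ref.~\cite{salazar} up to $0.65$, and (\ref{main}) only up to $0.59$.

\subsection{Detectors that attain the bounds}
\label{attain}

It is not evident that (\ref{Vf}) and (\ref{DTheta}) can be saturated together when the spectrum
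has several lines. Equality in (\ref{Vf}) asks for the same elastic amplitude in every energy
state. Equality in (\ref{DTheta}) asks that a single two-valued observable collect the
information from all the lines. Both demands can be met by coupling the particle to
anticommuting operators.

Prescribe any spectrum with an elastic line of weight $f<1$ and inelastic lines at energies
$\varepsilon_1,\dots,\varepsilon_K>0$. Let the weights of the latter be $g_1,\dots,g_K$, with
$\sum_kg_k=1-f$. Take $K$ spins with
\begin{equation}
H=-\frac12\sum_k\varepsilon_k\sigma_z^{(k)},\qquad
\rho=\bigotimes_k\frac{1+r_k\sigma_z^{(k)}}2 ,
\end{equation}
where $r_k=\tanh(\beta\varepsilon_k/2)$. The Jordan-Wigner operators \cite{jw}
\begin{eqnarray}
\gamma_k&=&\sigma_z^{(1)}\cdots\sigma_z^{(k-1)}\sigma_x^{(k)},\nonumber\\
\gamma_k'&=&\sigma_z^{(1)}\cdots\sigma_z^{(k-1)}\sigma_y^{(k)}
\end{eqnarray}
are Hermitian, square to one, and anticommute with each other. Define
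\begin{equation}
G=\sum_k\sqrt{g_k}\,\gamma_k,\qquad B=\sum_k\sqrt{g_k}\,r_k\gamma_k' .
\end{equation}
Then $G^2=1-f$, $B^2=\sum_kg_kr_k^2$ and $BG=-GB$. We choose the coupling
\begin{equation}
U_1=1,\qquad U_2=U=\sqrt f+iG ,
\end{equation}
which is unitary because $f+G^2=1$.

Every diagonal element of $U$ equals $\sqrt f$, so $\cV^2=f$. The other nonzero elements flip a
single spin $k$, and have $|U_{mn}|^2=g_k$. By (\ref{spectrum}), the recoil spectrum is the
prescribed one. In particular, $B^2=\Theta$.

The anticommutation of $B$ and $G$ gives $UB=BU^\dagger$ and $U^\dagger B=BU$. It follows that
\begin{equation}
A=-BU^\dagger/\sqrt\Theta
\end{equation}
is Hermitian and satisfies $A^2=1$. Operators that flip a spin have zero mean in $\rho$, and
$\gamma_k'\gamma_k=-i\sigma_z^{(k)}$. Hence $\Tr\rho B=0$ and $\Tr\rho BG=-i\Theta$, so that
\begin{eqnarray}
a_1&=&-\Tr\rho BU^\dagger/\sqrt\Theta=\sqrt\Theta,\nonumber\\
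a_2&=&-\Tr\rho BU/\sqrt\Theta=-\sqrt\Theta .
\end{eqnarray}
This implies $\cD\ge\sqrt\Theta$. With (\ref{DTheta}), we conclude that
\begin{equation}
\cD^2=\cR^2=\Theta,\qquad\cV^2=f .
\label{equal}
\end{equation}
Thus, for every finite recoil spectrum, the largest distinguishability is exactly $\sqrt\Theta$
and the largest visibility is exactly $\sqrt f$, and one detector reaches both. Even complete
knowledge of the spectrum does not allow (\ref{spectral}) to be improved.

The same detectors settle the optimality of (\ref{main}). Fix $\cV<1$ and
$0<\cD<\sqrt{1-\cV^2}$. Put $f=\cV^2$ and $y_0=\cD^2/(1-\cV^2)$. A single spin with $r_1^2=y_0$,
which is a qubit detector of the type studied in Ref.~\cite{martinez}, has these values of $\cD$
and $\cV$. It has $w=(1-\cV^2)\varphi(y_0)$, which is equality in (\ref{cost}).

For larger $w$, take two spins with $g_1=\kappa(1-f)$ and $g_2=(1-\kappa)(1-f)$, where
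$\kappa=y_0/2$. Raise $r_1^2$ from $y_0$ towards $1$, and keep
$\kappa r_1^2+(1-\kappa)r_2^2=y_0$. Then $r_2^2$ stays in $(0,y_0]$, and $\cD$ and $\cV$ stay
fixed by (\ref{equal}). Meanwhile $w$ passes continuously from its minimum to infinity.

So, for $0<\cD<\sqrt{1-\cV^2}$, {\em a thermal detector with given values of $\cD$, $\cV$ and $w$
exists if and only if (\ref{cost}) holds}.

\subsection{Uncertainty and duality}

In Ref.~\cite{qv}, the EGY relation was tied to the sum uncertainty relation
$\Delta P^2+\Delta Q^2\ge1$ \cite{hofmann} for a pair of two-valued observables. For a mixed
detector state, it is convenient to let the pair act on the joint state (\ref{joint}). Take any
detector observable $A$ with $A^2=1$ and any phase $\theta$, and define
\begin{eqnarray}
\op P&=&\left(|\psi_1\rangle\langle\psi_1|-|\psi_2\rangle\langle\psi_2|\right)\otimes A,
\nonumber\\
\op Q&=&e^{i\theta}|\psi_1\rangle\langle\psi_2|+e^{-i\theta}|\psi_2\rangle\langle\psi_1| .
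\end{eqnarray}
These operators anticommute and square to one. The first records whether $A$ indicates the path
correctly, and the second measures the interference.

Their means are $\langle\op P\rangle=\delta$ and
$\langle\op Q\rangle={\rm Re}(e^{i\theta}\Tr\rho U)$. Therefore
\begin{equation}
\Delta P^2\ge1-\cD^2,\qquad\Delta Q^2\ge1-\cV^2 ,
\label{PQ}
\end{equation}
with equality for the best $A$ and $\theta$. Inserting (\ref{PQ}) in (\ref{main}), we find
\begin{equation}
\Delta P^2+\tanh^2\!\xi\;\Delta Q^2\ge1 .
\label{sum}
\end{equation}
Conversely, (\ref{sum}) with the best $A$ and $\theta$ is the bound (\ref{main}) on $\cD$. The
thermal duality relation is thus equivalent to a sum uncertainty relation in which the wave
observable carries a reduced weight.

Einstein's own proposal was to measure the momentum of the slit. For $A=\op p$, the kicks
(\ref{kicks}) give $|\delta|=q/2$ and $s=\Delta p$, where $\Delta p$ is the equilibrium spread.
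Relation (\ref{main}) then reads
\begin{equation}
\frac{q^2}{q^2+4\Delta p^2}\le(1-\cV^2)\tanh^2\xi .
\label{bohr}
\end{equation}
This is Bohr's reply in quantitative form, for any recoil and any temperature.

Suppose that the position spread $\Delta X$ is finite, and let $q\to0$. Then
$1-\cV^2=q^2\Delta X^2/\hbar^2+o(q^2)$, and (\ref{bohr}) becomes
\begin{equation}
\Delta X\,\Delta p\ge\frac\hbar2\coth\xi_0,\quad
2\xi_0\tanh\xi_0=\frac{\beta\hbar^2}{2M\Delta X^2}.
\label{heis}
\end{equation}
This is the relation of Wang \cite{wang}.

For a harmonically bound slit of frequency $\omega$, put $b=\beta\hbar\omega/2$. One has
$\Delta X^2=(\hbar/2M\omega)\coth b$ and $\Delta p^2=(M\hbar\omega/2)\coth b$. So $\xi_0=b$, and
(\ref{heis}) is an equality. The ratio of the two sides of (\ref{bohr}) therefore tends to one as
$q\to0$, at every temperature. For weak recoil, the bound (\ref{main}) on $\cR$ is reached by an
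ordinary slit on a spring, read out in the way Einstein suggested.

\subsection{Unequal slits and many slits}

Let the two paths have probabilities $u_1,u_2>0$, and let $u$ be the smaller one. The
distinguishability and visibility are now $\cD_u=\|u_1\rho_1-u_2\rho_2\|_1$ and
$\cV_u=2\sqrt{u_1u_2}\,\cV$, where $\cV$ still denotes $|\Tr\rho U|$.

Choose $A$ with $A^2=1$ and $u_1a_1-u_2a_2=\cD_u$. Using (\ref{means}), (\ref{squares}) and the
Cauchy-Schwarz inequality with the weights $u_1\lambda_m+u_2\lambda_n$, we get
\begin{eqnarray}
\cD_u^2&\le&\sum_{m,n}\frac{(u_1\lambda_m-u_2\lambda_n)^2}{u_1\lambda_m+u_2\lambda_n}|U_{mn}|^2
\nonumber\\
&=&1-\sum_{m,n}\frac{4u_1u_2\lambda_m\lambda_n}{u_1\lambda_m+u_2\lambda_n}|U_{mn}|^2 .
\end{eqnarray}
The elastic terms of the last sum add up to $4u_1u_2f$. The others add up to at least $2u\Gamma$,
because the denominator is at most $(1-u)(\lambda_m+\lambda_n)$.

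Since $4u_1u_2\ge2u$ and $f\ge\cV^2$, it follows that
$\cD_u^2+\cV_u^2\le1-2u(f-\cV^2+\Gamma)$. The bracket equals $1-\cV^2-\Theta$, and so
(\ref{Thetaxi}) gives
\begin{equation}
\cD_u^2+\cV_u^2\le1-2u(1-\cV^2)\sech^2\xi .
\label{unequal}
\end{equation}
For $u=1/2$ this is (\ref{gap}).

Next take $N$ equally likely paths, with couplings $U_1,\dots,U_N$. Brackets
$\langle\cdot\rangle_{jk}$ will denote the average over pairs $j\ne k$. The normalized $\ell_1$
coherence of the particle is $\cC=\langle|\Tr\rho U_j^\dagger U_k|\rangle_{jk}$. Let a measurement
$\{\Pi_j\}$ on the detector identify the path with probability $P_s$, and put
$P_e=(1-P_s)/(N-1)$.

For each pair we apply (\ref{cs}) to $A=\Pi_j-\Pi_k$. Dilating the measurement to a projective one
shows that $A^2\le\Pi_j+\Pi_k$. The average of $\delta$ is $P_s-P_e$, and the average of
$\frac12\Tr(\rho_j+\rho_k)(\Pi_j+\Pi_k)$ is $P_s+P_e$. One more use of the Cauchy-Schwarz
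inequality gives
\begin{equation}
(P_s-P_e)^2\le(P_s+P_e)\langle\Theta\rangle_{jk} .
\end{equation}
The average of the recoil spectra of all pairs is again a probability distribution, and by
(\ref{Vf}) its elastic weight is at least $\cC^2$. The steps from (\ref{jensen}) to
(\ref{Thetaxi}) apply to it unchanged. For $\cC<1$ they give
\begin{equation}
\frac{(P_s-P_e)^2}{P_s+P_e}\le(1-\cC^2)\tanh^2\xi_N ,
\label{many}
\end{equation}
where $2\xi_N\tanh\xi_N=\langle w\rangle_{jk}/(1-\cC^2)$. If the movable slit faces $N$ equally
spaced slits, (\ref{sumrule}) gives $\langle w\rangle_{jk}=N(N+1)E_R/6k_BT$.

The tight temperature-independent relation of Bagan {\em et al.} \cite{bagan} can be written as
$(\sqrt{P_s}-\sqrt{P_e})^2\le1-\cC$. The left-hand side of (\ref{many}) is never smaller than
$(\sqrt{P_s}-\sqrt{P_e})^2$. So (\ref{many}) is strictly the stronger relation whenever
$(1+\cC)\tanh^2\xi_N<1$.

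\section{Discussion}

The analysis splits the loss of visibility into three nonnegative parts,
\begin{equation}
1-\cV^2=\Theta+\Gamma+(f-\cV^2).
\end{equation}
Only the first part is available as which-path information. The second is masked by thermal
fluctuations, because the detector can give up energy as well as absorb it. The third comes from
fluctuations of the elastic amplitude, and leaves no record in the detector. The EGY relation
counts all three as possible path information.

For Einstein's slit, the sum rule (\ref{sumrule}) forces the second part to be present. Changing
the suspension redistributes the recoil spectrum but cannot change $w$. A stiff trap pushes the
inelastic lines to high energy, where they are read reliably, but it must then give them little
weight. Measuring the mount or the bath together with the slit does not evade (\ref{main}), as
long as they begin in equilibrium with it. Conversely, by (\ref{cost}), measured values of $\cD$
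and $\cV$ set an upper bound on the temperature of an equilibrium slit, with no model of its
suspension.

The sense in which these results are optimal should be stated precisely. For two equally likely
paths, (\ref{spectral}) and (\ref{main}) are the best possible bounds over all thermal detectors,
as shown in Sec.~\ref{attain}. Within the narrower class of mechanical slits (\ref{ham}), we have
shown that the bound on $\cR$ is attained in the limit of weak recoil. We have not determined the
largest $\cD$ that a mechanical slit can reach at given $\cV$ and $E_R/k_BT$, and it may lie below
(\ref{main}). Nor do we claim that (\ref{unequal}) for $u<1/2$, or (\ref{many}) for $N>2$, is
optimal.

Finally, the link between duality and uncertainty found in Ref.~\cite{qv} survives at finite
temperature, with both relations tightened by the same factor $\tanh^2\xi$. For a two-valued
readout, (\ref{main}) is the sum uncertainty relation (\ref{sum}). For a momentum readout, it is
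Bohr's estimate in the form (\ref{bohr}).

\begin{thebibliography}{99}

\bibitem{bohr} N. Bohr, Nature {\bf 121}, 580 (1928).

\bibitem{greenberger} D. M. Greenberger and A. Yasin, Phys. Lett. A {\bf 128}, 391 (1988).

\bibitem{jaeger} G. Jaeger, A. Shimony and L. Vaidman, Phys. Rev. A {\bf 51}, 54 (1995).

\bibitem{englert} B.-G. Englert, Phys. Rev. Lett. {\bf 77}, 2154 (1996).

\bibitem{qv} T. Qureshi and R. Vathsan, ``Einstein's recoiling slit experiment, complementarity
and uncertainty,'' arXiv:1210.4248.

\bibitem{coles} P. J. Coles, J. Kaniewski and S. Wehner, Nat. Commun. {\bf 5}, 5814 (2014).

\bibitem{bagan} E. Bagan, J. Calsamiglia, J. A. Bergou and M. Hillery, Phys. Rev. Lett.
{\bf 120}, 050402 (2018).

\bibitem{review} D. S. Starke, M. L. W. Basso, T. Qureshi and J. Maziero, ``Bohr's
complementarity,'' arXiv:2605.26375.

\bibitem{recoil} N. Bohr, in {\em Albert Einstein: Philosopher-Scientist}, edited by P. A. Schilpp
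(Library of Living Philosophers, Evanston, 1949).

\bibitem{wootters} W. K. Wootters and W. H. Zurek, Phys. Rev. D {\bf 19}, 473 (1979).

\bibitem{bertet} P. Bertet {\em et al.}, Nature {\bf 411}, 166 (2001).

\bibitem{zhang} Y.-C. Zhang {\em et al.}, ``Tunable Einstein-Bohr recoiling-slit
gedankenexperiment at the quantum limit,'' arXiv:2410.10664.

\bibitem{martinez} J. Mart\'{\i}nez-Linares and D. A. Harmin, ``Quality of a which-way detector,''
arXiv:quant-ph/0306057.

\bibitem{lee} T.-H. Lee and J. K. Korbicz, ``Complementarity between decoherence and information
retrieval from the environment,'' arXiv:2304.12222.

\bibitem{artag} J. Artag {\em et al.}, ``Complementary quantum and classical records of qubit
decoherence,'' arXiv:2605.15882.

\bibitem{salazar} D. S. P. Salazar, ``Quantum relative entropy uncertainty relation,''
arXiv:2309.09990; ``Symmetric Petz-R\'enyi relative entropy uncertainty relation,''
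arXiv:2402.01390.

\bibitem{wang} Y. Wang, ``On the lower bound of the Heisenberg uncertainty product in the
Boltzmann states,'' arXiv:2308.07613.

\bibitem{ns} M. Nussbaum and A. Szko{\l}a, Ann. Statist. {\bf 37}, 1040 (2009).

\bibitem{petz} D. Petz, Rep. Math. Phys. {\bf 23}, 57 (1986).

\bibitem{cheng} H.-C. Cheng and P.-C. Liu, ``Multiple quantum hypothesis testing: one-shot
pairwise bounds and sharp asymptotics,'' arXiv:2606.06246.

\bibitem{lipkin} H. J. Lipkin, Ann. Phys. (N.Y.) {\bf 9}, 332 (1960).

\bibitem{falk} H. Falk and L. W. Bruch, Phys. Rev. {\bf 180}, 442 (1969).

\bibitem{timpanaro} A. M. Timpanaro, G. Guarnieri, J. Goold and G. T. Landi, Phys. Rev. Lett.
{\bf 123}, 090604 (2019).

\bibitem{jw} P. Jordan and E. Wigner, Z. Phys. {\bf 47}, 631 (1928).

\bibitem{hofmann} H. F. Hofmann and S. Takeuchi, Phys. Rev. A {\bf 68}, 032103 (2003).

\end{thebibliography}

\end{document}
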